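\documentclass[aps,pra,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{Exact Visibility Limits for Interferometric Tests of Teleportation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the highest visibility that any teleporter can produce in one arm of a Mach-Zehnder interferometer, either without entanglement or with entanglement of given Schmidt number. Exact limits are derived for single photons and for coherent and thermal light of any brightness, in any number of modes. For a photon of unknown polarisation the classical limit is $1/2$, rather than $\sqrt{1/5}$, and the limit with a pair of entangled qubits is $\sqrt{3}/2$.
\end{abstract}

\maketitle

\section{Introduction}

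Quantum teleportation \cite{ben93} uses shared entanglement to send an unknown state from Alice to Bob over a classical line. An experiment demonstrates it only by doing something that Alice and Bob could not have done, by any means, without the entanglement. Every figure of merit therefore needs a limit which covers all classical strategies.

For fidelity such limits are known for many input ensembles \cite{ham05,nam08,cal09,yan14}. For quadrature noise the limit is known for Gaussian distributed coherent states \cite{nam15}, while coherent states of fixed amplitude have been treated by numerical optimization \cite{has09}. A finer question is how many dimensions of entanglement a device must have used, as counted by the Schmidt number \cite{ter00}. Second moments give witnesses for the Schmidt number of states \cite{sha13,liu24,mis26}. For continuous variable devices Namiki \cite{nam16} obtained Schmidt number bounds on the fidelity and the noise, but left open their tight form for deterministic devices between the classical and the unrestricted case. The asymptotic entanglement cost of Gaussian states, a different measure of the resource, has recently been determined \cite{ade26}.

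Ralph \cite{ral99,ral00} proposed a test in which the teleporter occupies one arm of a Mach-Zehnder interferometer and is judged by the fringe visibility. The tester need not know the polarisation or phase of the input. For a mean input photon number $\bar n$ the classical limit was given as
\begin{equation}
\V_{lin}=\sqrt{\bar n/(\bar n+4)},
\label{lin}
\end{equation}
which is $\sqrt{1/5}$ for a single photon. It was also found that arbitrarily weak squeezing entanglement gives unit visibility once the arms are balanced. However, Eq.~\ref{lin} comes from optimizing the gain of one linear device. The classical visibility used in a more recent experiment \cite{pol23} is likewise derived from a particular strategy.

In this paper we optimize over all teleporters. We find that: (i) Eq.~\ref{lin} can be exceeded without entanglement for every source whose photon statistics are not those of unpolarised thermal light; (ii) the true classical limit has a closed form for two broad classes of source, which include all number states, coherent states and polarised or unpolarised thermal light; and (iii) for single photons, coherent states and these thermal sources there is an exact limit for every Schmidt number. The unpolarised thermal case of (ii) corresponds to the known Gaussian noise limit \cite{nam15}. To our knowledge the other limits are new.

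We describe the allowed teleporters in section II. In section III we derive a general bound on the visibility and solve the single photon case, with and without heralding. Section IV deals with general photon statistics and section V with coherent states. We conclude in section VI.

\section{The Teleporter}

The field to be teleported has $m$ modes $c_{1},\dots,c_{m}$, with $m=2$ for polarisation. Bob's output modes are $b_{1},\dots,b_{m}$. Alice and Bob may use any local operations and classical communication, together with a shared state of Schmidt number at most $k$. This is a mixture of states of the form $\sum_{l=1}^{k}\sqrt{\lambda_{l}}\ket{l}\ket{l}$.

Let $x$ record the pure component of the shared state and all local outcomes, including those of fictitious measurements on whatever is discarded. Given $x$, Alice's actions amount to a bra $\bra{a_{x}}$ on the input and her half of the state, and Bob's to an operator $B_{x}$ on his half. The input is thus mapped to the output by $K_{x}\propto\sum_{l}\sqrt{\lambda_{l}}B_{x}\ket{l}\langle a_{x}\ket{l}$, and the teleporter acts as
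\begin{equation}
\rho\to\int dx\,K_{x}\rho K_{x}^{\dagger},\qquad
\int dx\,K_{x}^{\dagger}K_{x}=1,\qquad \mathrm{rank}\,K_{x}\le k.
\label{kraus}
\end{equation}
These are the partially entanglement breaking channels \cite{chr06,shi13}. Conversely, any such map can be realized with a maximally entangled pair of $k$-level systems. Alice makes the measurement $x$, teleports the $k$ levels which survive it, and tells Bob how to embed them in his field.

We call Eq.~\ref{kraus} a rank $k$ teleporter. Rank one is classical teleportation, in which Alice measures and Bob prepares. For continuous outcomes $K_{x}$ may contain unnormalizable bras, but only the Hilbert-Schmidt operators $K_{x}\sqrt{\rho}$ will enter our bounds.

Two particular teleporters will turn out to be optimal. Let $\Pi_{n}$ project onto total photon number $n$. This subspace has dimension $D_{n}=\binom{n+m-1}{n}$, so that $D_{n-1}/D_{n}=n/(n+m-1)$ for $n\ge1$. We set $D_{-1}=0$. The subspaces carry inequivalent irreducible representations of the group $U(m)$ of mode transformations. By Schur's lemma, averaging an operator $X$ over this group gives
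\begin{equation}
X\to\sum_{n}\Tr[X\Pi_{n}]\,\Pi_{n}/D_{n}.
\label{twirl}
\end{equation}
In both teleporters the outcome $x$ includes an orthonormal basis of modes, integrated with the normalized invariant measure. In that basis $\ket{n}$ denotes $n$ photons in mode 1, and $\ket{1_{i}}$ one photon in mode $i$, all other modes being empty.

The first is the \emph{phase teleporter}, defined for $1\le k\le m$ by
\begin{align}
K&=\mathcal{D}_{1}(\alpha)\Big(\ket{0}\bra{\phi'}+\epsilon\sum_{i=2}^{k}\ket{1_{i}}\bra{\phi}c_{i}\Big),\nonumber\\
\ket{\phi}&=\sum_{n}\sqrt{D_{n}}\ket{n},\qquad
\ket{\phi'}=\sum_{n}s_{n}\sqrt{D_{n}}\ket{n}.
\label{phase}
\end{align}
Here $\mathcal{D}_{1}(\alpha)$ displaces mode 1 by $\alpha>0$ and $s_{n}=\sqrt{1-(k-1)\epsilon^{2}D_{n-1}/D_{n}}$. For $k=1$ Alice makes a multimode version of the canonical phase measurement \cite{hol82}, and Bob prepares a coherent state of fixed amplitude with the phase and polarisation she found. The single mode form of this strategy is familiar from fidelity benchmarks \cite{cal09}.

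The second is the \emph{number teleporter}, defined for $2\le k\le m+1$. It has an additional outcome $n$:
\begin{equation}
K_{n}=\sqrt{D_{n}}\Big(s'_{n}\ket{0}\bra{n}+\epsilon\chi_{n}\sum_{i=1}^{k-1}\ket{1_{i}}\bra{n}c_{i}\Big).
\label{number}
\end{equation}
Here $\chi_{n}=1$ for $n$ below a cut-off $L$ and $\chi_{n}=0$ otherwise, and $s'_{n}=\sqrt{1-\epsilon^{2}\chi_{n-1}(n+k-2)D_{n-1}/D_{n}}$.

In each case $\epsilon>0$ is small enough for the square roots to be real, the rank is at most $k$, and Eq.~\ref{twirl} gives the normalization required by Eq.~\ref{kraus}. Both devices use their entanglement to pass a weak field truncated at one photon, in the spirit of the quantum scissors \cite{peg98}.

\section{The Interferometer and Single Photon Inputs}

A source with mean photon number $0<\bar n<\infty$ feeds one port of a 50:50 beamsplitter, and vacuum enters the other. Arm $c$ is teleported and arm $d$ is the reference. Each carries $\nu=\bar n/2$ photons on average. Since $(c_{i}-d_{i})/\sqrt{2}$ is the vacuum input, $c_{i}$ and $d_{i}$ act identically on the state of the two arms.

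The polarisation and phase of the source are unknown. We express this by applying a uniformly random element of $U(m)$ in each run and accumulating the counts. A teleporter which reaches some visibility for every polarisation and phase also reaches it in the accumulated counts. Conversely, all the teleporters we construct treat every polarisation and phase alike.

By Eq.~\ref{twirl} the state in arm $c$ is
\begin{equation}
\rho=\sum_{n}r_{n}\Pi_{n},\qquad r_{n}=P_{n}/D_{n},
\end{equation}
where $P_{n}$ is the photon number distribution \emph{in that arm}. Because of the beamsplitter, $P_{n}>0$ implies $P_{n-1}>0$. We work on the support of $\rho$ throughout.

If arm $d$ has transmission $\eta$, the difference of the mean output photon numbers divided by their sum is $2\sqrt{\eta}\,\mathrm{Re}\,C/(N+\eta\nu)$, where
\begin{align}
C&=\sum_{i}\langle d_{i}^{\dagger}b_{i}\rangle=\int dx\sum_{i}\Tr[b_{i}K_{x}\rho c_{i}^{\dagger}K_{x}^{\dagger}],\nonumber\\
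N&=\sum_{i}\langle b_{i}^{\dagger}b_{i}\rangle=\int dx\sum_{i}\Tr[b_{i}K_{x}\rho K_{x}^{\dagger}b_{i}^{\dagger}].
\label{CN}
\end{align}
We take $0<N<\infty$. The sums over $i$ are the same in any basis of modes. Adjusting the phase and attenuating the brighter arm gives the balanced visibility
\begin{equation}
\V=|C|/\sqrt{N\nu},
\label{vis}
\end{equation}
which is never less than the unbalanced one. We write $\V_{k}$ for its supremum over rank $k$ teleporters. Any observed visibility above $\V_{k}$, balanced or not, proves that the Schmidt number exceeds $k$.

The classical limit $\V_{1}$ is the same with or without balancing. Bob can replace each state he prepares by the coherent state with the same mean field, which preserves $C$ and does not increase $N$. He can then rescale all amplitudes so that $N=\nu$.

The results will be expressed through the sequences
\begin{equation}
\gamma_{n}=\frac{r_{n+1}}{r_{n}}=\frac{(n+1)P_{n+1}}{(n+m)P_{n}},\qquad
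v_{n}=\frac{n}{\sqrt{n+m-1}},\qquad
u_{n}=\frac{P_{n+1}}{P_{n}}v_{n+1},
\end{equation}
with $v_{0}=0$, and the averages
\begin{equation}
g=\sum_{n}P_{n}v_{n}=\sum_{n}P_{n}u_{n},\qquad
\Gamma=\sum_{n}P_{n}\gamma_{n}=\sum_{n\ge1}\frac{nP_{n}}{n+m-1}.
\label{gG}
\end{equation}
Notice also that $\sum_{n}P_{n}\gamma_{n}(n+m)=\nu$.

Consider first what the phase teleporter achieves. We have $b_{1}K=\alpha K$, and $b_{i}K=\epsilon\mathcal{D}_{1}(\alpha)\ket{0}\bra{\phi}c_{i}$ for $2\le i\le k$. The other modes are empty. Also $\bra{\phi}\rho c_{1}^{\dagger}\ket{\phi}=g$ and $\bra{\phi}c_{i}\rho c_{i}^{\dagger}\ket{\phi}=\Gamma$ for $i\ge2$. All terms in Eq.~\ref{CN} are non-negative in the number basis, and $1\ge s_{n}^{2}\ge1-(k-1)\epsilon^{2}$. Hence
\begin{equation}
N=\alpha^{2}+(k-1)\epsilon^{2}\Gamma,\qquad
C\ge[1-(k-1)\epsilon^{2}]\,[\alpha g+(k-1)\epsilon\Gamma].
\end{equation}
Setting $\alpha=\epsilon g$ and letting $\epsilon\to0$ we obtain, for any source,
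\begin{equation}
\nu\V_{k}^{2}\ge g^{2}+(k-1)\Gamma\qquad(1\le k\le m).
\label{low1}
\end{equation}
No limit is needed when $k=1$.

For the number teleporter Eq.~\ref{CN} gives
\begin{equation}
C=\epsilon\sum_{n<L}P_{n}\gamma_{n}(n+k-1)s'_{n},\qquad
N=\epsilon^{2}\sum_{n<L}P_{n}\gamma_{n}(n+k-1).
\end{equation}
Letting $\epsilon\to0$ and then $L\to\infty$ we obtain, again for any source,
\begin{equation}
\nu\V_{k}^{2}\ge\nu-(m+1-k)\Gamma\qquad(2\le k\le m+1).
\label{low2}
\end{equation}
In particular $\V_{k}=1$ for $k>m$, so from now on we take $k\le m$.

We now bound an arbitrary teleporter. Let $\hat n$ be the total photon number and define $A_{i}=\sqrt{\gamma_{\hat n}}\,c_{i}$, so that $c_{i}\sqrt{\rho}=\sqrt{\rho}A_{i}$. Put $\Psi_{x}=K_{x}\sqrt{\rho}$ and let $Q_{x}$ project onto the support of $\Psi_{x}^{\dagger}\Psi_{x}$. It has rank at most $k$, and $\Psi_{x}=\Psi_{x}Q_{x}$. Therefore
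\begin{equation}
C=\int dx\sum_{i}\Tr[(b_{i}\Psi_{x})(Q_{x}A_{i}^{\dagger}\Psi_{x}^{\dagger})].
\end{equation}
The Cauchy-Schwarz inequality now removes Bob's field from the problem:
\begin{equation}
\frac{|C|^{2}}{N}\le\int dx\sum_{i}\|Q_{x}A_{i}^{\dagger}\Psi_{x}^{\dagger}\|_{2}^{2}=\E[S],\qquad
S=\sum_{i}\|QA_{i}^{\dagger}\psi\|^{2}.
\label{cs}
\end{equation}
Here $\|\cdot\|_{2}$ is the Hilbert-Schmidt norm, and $\E$ averages over $x$ and over the unit eigenvectors $\psi$ of $\Psi_{x}^{\dagger}\Psi_{x}$, weighted by their eigenvalues. Thus $Q\psi=\psi$ and $\E[\ket{\psi}\bra{\psi}]=\rho$. With $Q$ omitted the average would equal $\nu$, so the norms are finite almost everywhere.

To use the rank, fix $\psi$ and $Q$. For a mode $e\in\mathbb{C}^{m}$ write $A_{e}^{\dagger}=\sum_{i}e_{i}A_{i}^{\dagger}$. The linear map $e\to(Q-\ket{\psi}\bra{\psi})A_{e}^{\dagger}\psi$ has rank at most $k-1$, so it vanishes on a subspace of dimension $m-k+1$. Within this subspace $\bra{\psi}A_{e}^{\dagger}\ket{\psi}$ vanishes on at least $m-k$ dimensions. We can therefore choose the basis of modes so that $QA_{1}^{\dagger}\psi$ is proportional to $\psi$ and $QA_{i}^{\dagger}\psi=0$ for $i>k$.

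For the remaining modes we use $\|QA_{i}^{\dagger}\psi\|^{2}\le\langle\gamma_{\hat n}(c_{i}^{\dagger}c_{i}+1)\rangle_{\psi}$. Writing $\hat\jmath=\hat n-c_{1}^{\dagger}c_{1}$ for the number of photons outside mode 1, we arrive at
\begin{align}
S&=|\langle A_{1}\rangle_{\psi}|^{2} &&(k=1),\nonumber\\
S&\le|\langle A_{1}\rangle_{\psi}|^{2}+\langle\hat\jmath\gamma_{\hat n}\rangle_{\psi}+(k-1)\langle\gamma_{\hat n}\rangle_{\psi} &&(1\le k\le m).
\label{master}
\end{align}

Suppose now that the source emits one photon with probability $\bar n\le1$ and otherwise nothing. Then $P_{1}=\nu$, and the only non-zero $\gamma_{n}$ is $\gamma_{0}=\nu/[m(1-\nu)]$. If $q$ is the vacuum probability of $\psi$, then $|\langle A_{1}\rangle_{\psi}|^{2}\le\gamma_{0}q(1-q)$ and so $S\le\gamma_{0}q(k-q)$. This is concave in $q$, and $\E[q]=1-\nu$. Hence $\E[S]\le\nu(k-1+\nu)/m$. Since $g=\nu/\sqrt{m}$ and $\Gamma=\nu/m$, this meets Eq.~\ref{low1}, and we have the exact limit
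\begin{equation}
\V_{k}=\sqrt{\frac{k-1+\bar n/2}{m}}\qquad(1\le k\le m).
\label{single}
\end{equation}
For one photon of unknown polarisation
\begin{equation}
\V_{1}=\frac{1}{2},\qquad\V_{2}=\frac{\sqrt{3}}{2},\qquad\V_{3}=1.
\end{equation}

Visibilities between $\sqrt{1/5}$ and $1/2$ are thus no evidence of entanglement. For comparison, optimizing the gain of the linear teleporter of Ref.~\cite{ral00} at parametric gain $H$ gives the unbalanced visibility $[\sqrt{(4H+1)(4H-3)}-4\sqrt{H(H-1)}]^{-1}$. It needs about 12\% entanglement squeezing to pass $\V_{1}$ and about 69\% to pass $\V_{2}$. With balancing and no loss it passes both at any squeezing. This is possible because a two-mode squeezed state has infinite Schmidt number however weak the squeezing is.

Many photonic teleporters succeed only with some probability $p$, and announce when they have done so. Let only those runs be counted, so that $\int dx\,K_{x}^{\dagger}K_{x}\le1$. The factor $\nu$ in Eq.~\ref{vis} is then replaced by the reference count in the accepted runs,
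\begin{equation}
\int dx\sum_{i}\|K_{x}c_{i}\sqrt{\rho}\|_{2}^{2}=p\,m\gamma_{0}\bar q,
\end{equation}
where $\bar q$ is the mean of $q$ over those runs. The argument above gives $|C|^{2}/N\le p\gamma_{0}\bar q(k-\bar q)$. Also $p(1-\bar q)\le P_{1}$. The heralded limit is therefore at most
\begin{equation}
\V_{k}(p)=\sqrt{\frac{k-1+\min(1,\bar n/2p)}{m}}.
\label{herald}
\end{equation}

This too is exact. Let Alice first apply the filter $\sqrt{a}\,\Pi_{0}+\Pi_{1}$, which succeeds with probability $p=a(1-\nu)+\nu$ and leaves a state $\rho'$ with one-photon probability $\nu'=\nu/p$. Per accepted run, $C$ is $\sqrt{a}$ times the value Eq.~\ref{CN} gives for $\rho'$, $N$ is the value for $\rho'$, and the reference count is $a\nu'$. The factor $a$ cancels, so the phase teleporter approaches $\V^{2}=(k-1+\nu')/m$. For $p\le\nu$ she takes $a\to0$ and discards further runs at random. Thus for polarised single photons a visibility above $1/\sqrt{2}$ proves entanglement whatever the success probability, and no lower threshold does so.

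\section{More General Input States}

The visibility of a linear teleporter depends on the source only through $\bar n$. The classical limit does not, and in fact $\bar n$ alone implies no limit below one. To see this, let the source emit, with probability $\nu/L$, a coherent pulse with $L$ photons per arm, and otherwise nothing. Alice heterodynes and obtains $z$. Bob prepares $\ket{z}$ if $|z|^{2}>L/4$, and vacuum otherwise. The dark port count is half the mean square error in Bob's amplitude. The bright runs contribute $O(1/L)$ to it and the empty runs an exponentially small amount, so the visibility tends to one as $L\to\infty$. The photon statistics must therefore be specified.

Suppose first that $u_{n}$ is non-increasing. This holds whenever $(n+1)P_{n+1}/P_{n}$ is non-increasing, and so for number states, attenuated number states and coherent states. We will show that the phase teleporter is then the best classical device.

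Put $W_{n}=P_{n}u_{n}=P_{n+1}v_{n+1}$ and define $\theta_{n}$ by either of the equivalent relations
\begin{equation}
\theta_{n}W_{n}=\sum_{l\le n}P_{l}(g-v_{l}),\qquad
(1-\theta_{n})W_{n}=\sum_{l\le n}P_{l}(u_{l}-g).
\label{theta}
\end{equation}
The sequence $v$ increases, $u$ does not, and both have mean $g$. Both sums are therefore non-negative, and $0\le\theta_{n}\le1$. If there is a largest photon number, $W_{n}$ and both sums vanish there and we set $\theta_{n}=0$. Taking differences in Eq.~\ref{theta} gives
\begin{equation}
\theta_{n}u_{n}+(1-\theta_{n-1})v_{n}=g,
\label{split}
\end{equation}
where the second term is absent for $n=0$.

Let $P_{n}f_{n,j}^{2}$, with $f_{n,j}\ge0$, be the probability in $\psi$ of finding $n$ photons of which $j$ are outside mode 1. The operator $A_{1}^{\dagger}$ takes $(n,j)$ to $(n+1,j)$ and multiplies the norm by $\sqrt{\gamma_{n}(n+1-j)}$. Since $(n+1)\gamma_{n}P_{n}P_{n+1}=W_{n}^{2}$, we have
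\begin{equation}
|\langle A_{1}\rangle_{\psi}|\le\sum_{j}\sum_{n\ge j}W_{n}\sqrt{1-\frac{j}{n+1}}\;f_{n,j}f_{n+1,j}.
\end{equation}
For $0\le\theta\le1$ the inequality $(ff')^{2}\le[\theta f^{2}+(1-\theta)f'^{2}][(1-\theta)f^{2}+\theta f'^{2}]$ holds, the difference of the two sides being $\theta(1-\theta)(f^{2}-f'^{2})^{2}$. Applying it to each term, followed by the Cauchy-Schwarz inequality, gives
\begin{align}
|\langle A_{1}\rangle_{\psi}|^{2}\le{}&\sum_{j,\,n\ge j}W_{n}\big[\theta_{n}f_{n,j}^{2}+(1-\theta_{n})f_{n+1,j}^{2}\big]\nonumber\\
&\times\sum_{j,\,n\ge j}W_{n}\Big(1-\frac{j}{n+1}\Big)\big[(1-\theta_{n})f_{n,j}^{2}+\theta_{n}f_{n+1,j}^{2}\big].
\end{align}
By Eq.~\ref{split} the coefficient of $P_{n}f_{n,j}^{2}$ in the first factor is at most $g$, so that factor is at most $g$. Collecting coefficients in the second factor we find
\begin{equation}
|\langle A_{1}\rangle_{\psi}|^{2}\le\langle h_{\hat n}-\hat\jmath\,w_{\hat n}\rangle_{\psi},
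\label{key}
\end{equation}
where
\begin{align}
h_{n}&=g\big[(1-\theta_{n})u_{n}+\theta_{n-1}v_{n}\big]=g(u_{n}+v_{n}-g),\nonumber\\
w_{n}&=g\Big[\frac{(1-\theta_{n})u_{n}}{n+1}+\frac{\theta_{n-1}v_{n}}{n}\Big]\ge0\qquad(n\ge1).
\label{hw}
\end{align}
The value of $w_{0}$ is irrelevant because $j=0$ when $n=0$.

The operator $h_{\hat n}$ does not depend on the choice of mode 1, so it can be averaged using $\E[\ket{\psi}\bra{\psi}]=\rho$. Its mean is $\sum_{n}P_{n}h_{n}=g^{2}$. Eqs.~\ref{cs}, \ref{master} and \ref{key} then give $\nu\V_{1}^{2}\le g^{2}$, which meets Eq.~\ref{low1}. \emph{Whenever $u_{n}$ is non-increasing the classical limit is exactly}
\begin{equation}
\V_{1}=\frac{1}{\sqrt{\nu}}\sum_{n\ge1}\frac{nP_{n}}{\sqrt{n+m-1}}.
\label{class1}
\end{equation}
If in addition
\begin{equation}
w_{n}\ge\gamma_{n}\quad\text{for all }n\ge1,
\label{cond}
\end{equation}
then the last term of Eq.~\ref{key} absorbs the term $\langle\hat\jmath\gamma_{\hat n}\rangle_{\psi}$ in Eq.~\ref{master}, and Eq.~\ref{low1} is an equality for every $k\le m$. We will use this in the next section.

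Strongly bunched light behaves differently. For any source
\begin{equation}
|\langle A_{1}\rangle_{\psi}|^{2}\le\|A_{1}\psi\|^{2}=\langle(\hat n-\hat\jmath)\gamma_{\hat n-1}\rangle_{\psi}.
\label{rld}
\end{equation}
This is a bound of the right logarithmic derivative type known from estimation theory \cite{hol82,yue73}. Dropping $\hat\jmath$ and averaging, we find that every source obeys
\begin{equation}
\Big(\sum_{n}P_{n}u_{n}\Big)^{2}\le\nu\V_{1}^{2}\le\sum_{n}P_{n}u_{n}^{2}.
\label{sandwich}
\end{equation}
\emph{The upper bound is exact whenever $n!P_{n}^{2}/D_{n}=\int_{0}^{\infty}\xi^{n}d\mu(\xi)$ for all $n\ge0$, with $\mu$ a positive measure.}

To reach it Alice measures with the vectors $\ket{\phi_{\xi}}=\sum_{n}\xi^{n/2}\ket{n}/(r_{n}\sqrt{n!})$. By Eq.~\ref{twirl} these resolve the identity when integrated over $\mu$ and over the basis of modes. The vector $\rho\ket{\phi_{\xi}}$ is proportional to the coherent state of amplitude $\sqrt{\xi}$ in mode 1, and Bob prepares this state. Then
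\begin{equation}
C=N=\int d\mu\,\xi\,\bra{\phi_{\xi}}\rho\ket{\phi_{\xi}}
=\sum_{n}(n+1)\gamma_{n}P_{n+1}=\sum_{n}P_{n}u_{n}^{2},
\end{equation}
as required.

The higher limits follow if $\gamma_{n}$ is non-decreasing for all $n\ge0$. Eqs.~\ref{master} and \ref{rld} then give $S\le\langle(\hat n+k-1)\gamma_{\hat n}\rangle_{\psi}$. The average of this meets Eq.~\ref{low2}, so the number teleporter is optimal and
\begin{equation}
\V_{k}=\sqrt{1-(m+1-k)\Gamma/\nu}\qquad(2\le k\le m).
\label{bunched}
\end{equation}

Thermal light satisfies both conditions. If it occupies a single unknown mode, then $P_{n}\propto t^{n}$ with $t=\nu/(\nu+1)$, and $\gamma_{n}=t(n+1)/(n+m)$ is non-decreasing. The sequences $t^{2n}$, $n!$ and $1/D_{n}$ are moments of a point mass, an exponential distribution and (for $m>1$) a beta distribution. Their product is therefore also a moment sequence.

If the light is unpolarised, then $\gamma_{n}=\Gamma=\nu/(\nu+m)$, and $n!P_{n}^{2}/D_{n}\propto\Gamma^{2n}(n+m-1)!$ are the moments of a gamma distribution. Eqs.~\ref{sandwich} and \ref{bunched} combine into
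\begin{equation}
\V_{k}=\sqrt{\frac{\bar n+2(k-1)}{\bar n+2m}}\qquad(1\le k\le m).
\label{thermal}
\end{equation}
For $k=1$ and $m=2$ this is Eq.~\ref{lin}. In the appendix we show that all other photon statistics with the same $\bar n$ have a strictly higher classical limit.

\section{Coherent State Inputs}

The most convenient source is a laser. Now $P_{n}=e^{-\nu}\nu^{n}/n!$, and the classical limit is given by Eq.~\ref{class1}. To obtain the higher limits we must verify Eq.~\ref{cond}.

Put $t_{n}=1/\sqrt{n+m}$ and $y_{n}=\theta_{n}t_{n}$, so that $0\le y_{n}\le t_{n}$. We have $u_{n}=\nu t_{n}$, $v_{n+1}=(n+1)t_{n}$ and $\gamma_{n}=\nu t_{n}^{2}$. Eq.~\ref{split} taken at $n+1$ reads $g=(n+1)(t_{n}-y_{n})+\nu y_{n+1}$. Substituting this into Eq.~\ref{hw} and using the Cauchy-Schwarz inequality gives
\begin{align}
w_{n}&=\big[(n+1)(t_{n}-y_{n})+\nu y_{n+1}\big]\Big[\frac{\nu(t_{n}-y_{n})}{n+1}+y_{n-1}\Big]\nonumber\\
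&\ge\nu\big(t_{n}-y_{n}+\sqrt{y_{n+1}y_{n-1}}\big)^{2}.
\end{align}
We prove in the appendix that $y_{n+1}y_{n-1}\ge y_{n}^{2}$. Hence $w_{n}\ge\nu t_{n}^{2}=\gamma_{n}$. \emph{For coherent states of any brightness the limits are exactly}
\begin{equation}
\V_{k}^{2}=\nu\Big(\sum_{n}\frac{P_{n}}{\sqrt{n+m}}\Big)^{2}+(k-1)\sum_{n}\frac{P_{n}}{n+m}\qquad(1\le k\le m).
\label{coh}
\end{equation}
All of these lie below one, since $\nu(1-\V_{m}^{2})$ is the variance of $v_{n}$. An attenuated laser can therefore certify any Schmidt number up to $m+1$. Table~\ref{tab} compares the various sources.

\begin{table}[t]
\caption{Visibility limits for polarisation ($m=2$) with no entanglement ($\V_{1}$) and with Schmidt number two ($\V_{2}$), evaluated from the formulas in the text. The entry marked $\ge$ is the lower bound of Eq.~\ref{low1}. Eq.~\ref{lin} gives $0.447$ for $\bar n=1$ and $0.707$ for $\bar n=4$.}
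\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & \multicolumn{2}{c}{$\bar n=1$} & \multicolumn{2}{c}{$\bar n=4$}\\
Source & $\V_{1}$ & $\V_{2}$ & $\V_{1}$ & $\V_{2}$\\
\hline
Number state & 0.500 & 0.866 & 0.775 & $\ge0.952$\\
Coherent state & 0.458 & 0.798 & 0.741 & 0.913\\
Polarised thermal & 0.455 & 0.789 & 0.719 & 0.880\\
Unpolarised thermal & 0.447 & 0.775 & 0.707 & 0.866\\
\end{tabular}
\end{ruledtabular}
\end{table}

These results can also be read as limits on the noise seen in homodyne detection. Let the teleporter receive coherent states $\ket{\beta}$ with $\beta$ uniformly distributed on the sphere $|\beta|^{2}=\nu$, and let $\lambda>0$ be the intended amplitude gain. Averaged over $\beta$, the added noise in photon units is
\begin{equation}
\sum_{i}\langle(b_{i}-\lambda\beta_{i})^{\dagger}(b_{i}-\lambda\beta_{i})\rangle
=N-2\lambda\,\mathrm{Re}\,C+\lambda^{2}\nu\ge\lambda^{2}\nu(1-\V_{k}^{2}).
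\label{noise}
\end{equation}
For $k=1$ the phase teleporter with $\alpha=\lambda g$ gives equality at every gain. In particular, for a single mode of known amplitude and unknown phase, the least noise that a classical device can add is
\begin{equation}
\lambda^{2}\Big[\nu-\Big(\sum_{n}P_{n}\sqrt{n}\Big)^{2}\Big],
\end{equation}
which is $\lambda^{2}$ times the variance of $\sqrt{n}$. This is the fixed amplitude counterpart of the limit $\lambda^{2}\nu/(\nu+1)$ for Gaussian distributed amplitudes \cite{nam15}, which is recovered by using Eq.~\ref{thermal} in Eq.~\ref{noise}.

\section{Conclusion}

We have optimized the visibility in the Mach-Zehnder test over all teleporters. The classical limit depends on the photon statistics as well as on the average power. The value obtained from a linear teleporter is correct only for unpolarised thermal statistics, and is too low for all others. For a single photon of unknown polarisation the limit is $1/2$, rising to $1/\sqrt{2}$ if the teleporter may discard runs freely.

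The same measurement bounds the dimension of the entanglement. Eqs.~\ref{single}, \ref{bunched}, \ref{thermal} and \ref{coh} give the exact threshold for each Schmidt number with single photons, thermal light and coherent light. For these sources a deterministic teleporter of $m$ modes can approach unit balanced visibility if and only if the Schmidt number is at least $m+1$.

Some questions remain. For statistics outside the two classes of section IV we have only bounds, such as Eq.~\ref{sandwich}. For number states of two or more photons we have the exact classical limit, but have not shown that Eq.~\ref{low1} is tight for $k\ge2$. Finally, for $k\ge2$ our teleporters approach the limits only as their output becomes weak. The thresholds are valid at any efficiency, but lower ones may hold if balancing is forbidden or the gain is fixed, as it is in the problems left open in Ref.~\cite{nam16}.

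\section*{Appendix}

We first prove that $y_{n+1}y_{n-1}\ge y_{n}^{2}$ for coherent states. Eq.~\ref{split} is the recurrence
\begin{equation}
\nu y_{n}-ny_{n-1}=g-v_{n}\qquad(n\ge0),
\label{rec}
\end{equation}
which determines $y_{n}$ uniquely. Let $F(\tau)=e^{-(m-1)\tau}/\sqrt{\pi\tau}$, a decreasing function. For $n\ge1$ we have $v_{n}=\int_{0}^{\infty}ne^{-n\tau}F(\tau)d\tau$. Integrating by parts, with $\zeta=e^{-\tau}$, and then taking the Poisson average gives
\begin{equation}
v_{n}=\int_{0}^{\infty}d\tau\,|F'(\tau)|\,(1-\zeta^{n}),\qquad
g=\int_{0}^{\infty}d\tau\,|F'(\tau)|\,\big(1-e^{-\nu(1-\zeta)}\big).
\end{equation}
The first formula also holds for $n=0$. Now
\begin{equation}
\int_{\zeta}^{1}d\xi\,(\nu\xi^{n}-n\xi^{n-1})e^{-\nu(\xi-\zeta)}=\zeta^{n}-e^{-\nu(1-\zeta)},
\end{equation}
so the solution of Eq.~\ref{rec} is
\begin{equation}
y_{n}=\int_{0}^{\infty}d\tau\,|F'(\tau)|\int_{\zeta}^{1}d\xi\,\xi^{n}e^{-\nu(\xi-\zeta)}.
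\end{equation}
This converges because the inner integral is at most $1-\zeta$. The $y_{n}$ are thus the moments of a positive measure on $[0,1]$, and the claim follows from the Cauchy-Schwarz inequality.

We next show that $\V_{1}^{2}\ge\bar n/(\bar n+2m)$ for every source, with equality only for unpolarised thermal statistics. Let Alice heterodyne all $m$ modes. Her outcome $z\in\mathbb{C}^{m}$ has probability density $\pi^{-m}e^{-|z|^{2}}R(|z|^{2})$, where $R(\xi)=\sum_{n}r_{n}\xi^{n}/n!$. Let Bob prepare the coherent state of amplitude $\kappa(|z|^{2})z$, with $\kappa$ real. Since $\bra{z}\rho c_{i}^{\dagger}\ket{z}=z_{i}^{*}e^{-|z|^{2}}R'(|z|^{2})$, Eq.~\ref{CN} becomes
\begin{equation}
C=\overline{|z|^{2}\kappa R'/R},\qquad N=\overline{|z|^{2}\kappa^{2}},
\end{equation}
where the bar averages over outcomes.

The linear choice $\kappa=1$ gives $C=\nu$ and $N=\nu+m$, and so $\V^{2}=\bar n/(\bar n+2m)$. By the Cauchy-Schwarz inequality the choice $\kappa=R'/R$ does strictly better unless $R'/R$ is constant. In that case $r_{n}$ is geometric and arm $c$ is in an unpolarised thermal state. The photon number generating function of the arm determines that of the source, which must then have unpolarised thermal statistics as well.

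\end{document}
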